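\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[The maximum number of centers]{The maximum number of centers of planar real polynomial vector fields and their integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the sharp bound $[(n^2+1)/2]$ on the number of centers of Hamiltonian vector fields of degree $n$ holds for every polynomial vector field of degree $n\le7$. In particular, a quartic system has at most eight centers. This solves a problem of Gasull in degrees $4,5,6,7$. For $n\ge8$ we lower the known upper bound to $n(n+1)/2-3$. The proof rests on two results valid in all degrees. First, a refined form of the Hamiltonian bound holds for all Liouvillian integrable vector fields. Second, a vector field whose elementary and nilpotent centers do not lie on a curve of degree $n-2$ has a rational first integral or a polynomial inverse integrating factor. As an application, cubic, quartic and quintic systems with the maximum number of centers have no limit cycles.
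\end{abstract}

\section{Introduction}

The second part of Hilbert's 16th problem concerns the limit cycles of the real polynomial systems
\begin{equation}\label{sys}
\frac{dx}{dt}=P(x,y),\qquad \frac{dy}{dt}=Q(x,y),\qquad \max\{\deg P,\deg Q\}=n.
\end{equation}
A \emph{center} of $X=(P,Q)$ is a critical point having a punctured neighborhood filled with periodic orbits. Many examples with a large number of limit cycles are perturbations of systems with many centers. It is therefore natural to ask for the maximum $C_n$ of the number $c(X)$ of centers of system \eqref{sys}.

Cima, Gasull and Ma\~nosas \cite{CGM} proved that $c(X)\le[(n^2+1)/2]$ if $X$ is Hamiltonian, and that this bound is attained. He, Liu and Xiao \cite[Theorem 3.1]{HLX} sharpened it to
\begin{equation}\label{ham}
c(X)\le\Big[\frac{n^2+1-r}{2}\Big]
\end{equation}
for Hamiltonian vector fields with both components of degree $n$ and with $r$ pairs of infinite critical points. Without the Hamiltonian hypothesis, the best estimate known to us is
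\begin{equation}\label{old}
\Big[\frac{n^2+1}{2}\Big]\le C_n\le\frac{n(n+1)}2-1\qquad(n\ge2),
\end{equation}
from \cite{CGM2}. It gives $C_2=2$, $C_3=5$ and $8\le C_4\le9$. The determination of $C_n$ for $n\ge4$ is Problem 10 in Gasull's list \cite{Gas}. For the subclass of Kolmogorov systems see \cite{HLX,HX}.

The aim of this paper is to remove the Hamiltonian hypothesis. Our main result, Theorem \ref{main}, gives
$$
C_4=8,\quad C_5=13,\quad C_6=18,\quad C_7=25,\qquad C_n\le\frac{n(n+1)}2-3\quad(n\ge8).
$$
We expect that $C_n=[(n^2+1)/2]$ for all $n$, but we do not prove this for $n\ge8$. In every degree we do prove the Hamiltonian bound for three classes of vector fields:
\begin{itemize}
\item those with a Liouvillian first integral, for which we also obtain the analogue of \eqref{ham};
\item those whose elementary and nilpotent centers do not lie on a curve of degree $n-2$;
\item those with at least $[n/2]-1$ real invariant straight lines.
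\end{itemize}
The second class is contained in the first, by the integrability criterion of Theorem \ref{integ}. For $n=2$ this criterion says that a single center forces integrability, as is known from the work of Dulac \cite{Du}; see also \cite{CLN}.

We also consider a question raised in \cite{HLX}: can a system with the maximum number of centers have a limit cycle? It is recorded there as unsolved for cubic systems. We show that the answer is no for $n=3,4,5$.

Several ideas are borrowed. The quadratic form given by the Euler--Jacobi formula goes back to Petrovskii and Khovanskii \cite{Kh}, and it was combined with the vanishing of the divergence at centers in \cite{CGM2}. The deformations in Section 4 are unfoldings in the sense of Suwa \cite{Su}. The idea of moving a rational curve along the leaves and taking a Zariski closure comes from Loray, Pereira and Touzet \cite{LPT}. Here the foliation itself is deformed, and the centers are what makes the deformation possible.

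The paper is organized as follows. Section 2 contains notation and preliminaries. In Section 3 we bound the number of centers of Liouvillian integrable vector fields, and in Section 4 we prove the integrability criterion. In Section 5 we combine these results and study the systems with the maximum number of centers.

\section{Preliminaries}

Throughout, $n\ge2$ and $N=n(n+1)/2$. Let $\cY_n$ be the set of vector fields \eqref{sys}. Let $\cY_n^0$ be the subset in which $P$ and $Q$ are coprime and $xQ_n-yP_n\not\equiv0$, where $P_n,Q_n$ are the homogeneous parts of degree $n$.

For $X\in\cY_n^0$ the form $P\,dy-Q\,dx$ extends to a section $\omega$ of $\Omega^1_{\CP}(n+2)$ with finitely many zeros. It defines a real foliation $\cF$ of degree $n$, and the line at infinity is invariant. We refer to \cite{Br} for basic facts on foliations. We call all the zeros of $\omega$ in $\CP$ \emph{critical points}, so a pair of infinite critical points of $X$ counts as one real point.

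For a critical point $p$, let $\mu_p$ be the local intersection number of the two coefficients of $\omega$, and let $m_p$ be the order of vanishing of $\omega$. Let $i_p$ be the index if $p$ is real, and put $i_p=0$ otherwise. Then $|i_p|\le m_p$, $m_p^2\le\mu_p$, and $i_p\equiv\mu_p \pmod 2$ for real $p$; see \cite{CGM,EL}. Moreover $\sum\mu_p=2N+1$, and $\sum i_p=1$ by the Poincar\'e--Hopf theorem. Define
$$
\kappa_p=\begin{cases}\mu_p-1,&\text{if $p$ is a center},\\ \mu_p+i_p,&\text{otherwise},\end{cases}
\qquad b=\frac12\sum_p\kappa_p .
$$
Then $\kappa_p\ge0$, and since centers have index $1$,
\begin{equation}\label{cb}
c(X)=N+1-b.
\end{equation}

\begin{lemma}\label{except}
If $X\in\cY_n\setminus\cY_n^0$, then $c(X)\le n(n-1)/2+1$. This number is at most $[(n^2+1)/2]$, and it is strictly smaller if $n\ge3$.
\end{lemma}
\begin{proof}
Dividing $X$ by $\gcd(P,Q)$ destroys no center. The resulting foliation has degree $d\le n-1$, and the count leading to \eqref{cb} gives at most $d(d+1)/2+1$ centers.
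\end{proof}

\begin{lemma}\label{fold}
If a center $p$ has zero linear part, then $\kappa_p\ge8$. Otherwise $p$ is elementary or nilpotent, and in suitable local coordinates $\omega$ is a unit times $\phi^*\beta$, where $\phi(x,y)=(x^2,y)$ and $\beta$ is a holomorphic $1$-form.
\end{lemma}
\begin{proof}
Suppose that $m_p=2$, and let $(P_2,Q_2)$ be the lowest order terms at $p$. If $xQ_2-yP_2\equiv0$, a blow-up shows that some orbits tend to $p$. If not, this cubic form takes both signs, so small closed orbits would turn around $p$ in both senses. Hence a center with zero linear part has $m_p\ge3$ and $\mu_p\ge9$.

At an elementary center $\omega$ is a unit times $d(x^2+y^2)$, by the Poincar\'e--Lyapunov theorem. At a nilpotent center there is an analytic reflection $\varrho$ with $\varrho^*\omega\wedge\omega=0$, by the theorem of Berthier and Moussu \cite{BM}. Thus $\varrho^*\omega=e\,\omega$ with $e$ a unit. The $1$-jet of $\omega$ is a multiple of $y\,dy$, which forces $e(p)=1$. So $\omega+\varrho^*\omega$ is a $\varrho$-invariant unit multiple of $\omega$. It has the form $\phi^*\beta$ in coordinates where $\varrho(x,y)=(-x,y)$.
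\end{proof}

It is convenient to change the affine chart. Send to infinity a real line which is not invariant and contains no critical point. Then $\cF$ is given by a real vector field
$$
Z=(Z_1,Z_2)=(p_1+xg,\ p_2+yg),\qquad \omega=Z_1\,dy-Z_2\,dx,
$$
where $\deg p_1,\deg p_2\le n$ and $g\ne0$ is homogeneous of degree $n$. Let $\cP_k$ be the space of polynomials of degree at most $k$ in this chart, and let
$$
A=\C[x,y]/(Z_1,Z_2)=\bigoplus_pA_p,\qquad \dim A_p=\mu_p .
$$
For $R\in A$ let $\Res R$ be the sum of the Grothendieck residues of $R\,dx\wedge dy/(Z_1Z_2)$. We use three classical facts about the form $\langle R,R'\rangle=\Res(RR')$.
\begin{itemize}
\item[(a)] It is nondegenerate, and the $A_p$ are mutually orthogonal (local duality).
\item[(b)] $\Res R=0$ for $R\in\cP_{2n-2}$. This is the global residue theorem \cite{GH} for the section $Z$ of $T_{\CP}(n-1)$.
\item[(c)] On the real part of $A_p$, for $p$ real, it has signature $i_p$ \cite{EL}. On the real part of $A_p\oplus A_{\bar p}$, for $p$ not real, it has signature $0$.
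\end{itemize}

\begin{lemma}\label{W}
The map $\cP_n\to A$ is injective, $\cP_n^\perp=\cP_{n-2}$, and
$$W:=\cP_{n-1}^\perp=\cP_{n-1}\oplus\C g .$$
The form is positive semidefinite on the real part $W_\R$ of $W$.
\end{lemma}
\begin{proof}
Let $\cJ$ be the ideal sheaf generated by the coefficients of $\omega$. Twisting $0\to\cO(1-n)\to T_{\CP}\to\cJ(n+2)\to0$ by $\cO(-2)$ gives $H^0(\cJ(n))=0$, which is the injectivity. By (b) we have $\cP_{n-2}\subset\cP_n^\perp$ and $\cP_{n-1}\subset W$. Since $xg=-p_1$ and $yg=-p_2$ in $A$, (b) also gives $g\in W$. Both equalities now follow by counting dimensions. The real form has total signature $1$ and $\cP_{n-1}$ is isotropic, so the induced real form on the line $W/\cP_{n-1}$ is positive.
\end{proof}

If $f=0$ is an invariant algebraic curve, write $Z(f)=K_ff$, where $K_f$ is the \emph{cofactor}. Comparing terms of highest degree gives
\begin{equation}\label{top}
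K_f\in(\deg f)\,g+\cP_{n-1},\qquad \dv Z\in(n+2)\,g+\cP_{n-1}.
\end{equation}
Hence all cofactors and the divergence belong to $W$.

Let $\Sigma$ be the set consisting of the centers and the real critical points of negative index. Its points are of two kinds.

At a point of the \emph{first kind} both eigenvalues vanish. Then $K_f(p)=0$ for every invariant curve, because the lowest order part of $f$ at $p$ is an eigenvector, with eigenvalue $K_f(p)$, of a nilpotent operator.

At a point of the \emph{second kind} the eigenvalues can be numbered so that $\sigma_1\ne0$ and $\sigma_2/\sigma_1\le0$. Such a point has exactly two formal invariant branches, and they converge if $\sigma_2\neq0$ \cite[Chapter 1]{Br}. Taking them as coordinate axes, we have
\begin{equation}\label{loc}
Z=x_1u_1\partial_{x_1}+x_2u_2\partial_{x_2},\qquad u_i(p)=\sigma_i .
\end{equation}
An invariant $f$ is a unit times $x_1^{k_1}x_2^{k_2}$, and then $K_f(p)=k_1\sigma_1+k_2\sigma_2$.

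\section{The number of centers of Liouvillian integrable vector fields}

For $X\in\cY_n^0$ let $\nu$ be the sum of the positive indices of those real critical points, finite or infinite, which are not centers. If all critical points are elementary, $\nu$ is the number of nodes and foci in $\mathbb{RP}^2$. The main result of this section is the following.

\begin{theorem}\label{liou}
If $X\in\cY_n^0$ has a Liouvillian first integral, then
$$c(X)\le\Big[\frac{n^2+1-\nu}{2}\Big].$$
\end{theorem}

\subsection{The upper bound given by an admissible polynomial}

We call $K\in W$ \emph{admissible} if it vanishes at every point of $\Sigma$.

\begin{proposition}\label{adm}
Let $K\ne0$ be admissible. Then $\dim A_pK\le\kappa_p$ for all $p$, and
$$n+1\le\dim AK\le 2b-\nu .$$
Consequently $2c(X)\le n^2+1-\nu$.
\end{proposition}
\begin{proof}
The functional $\langle K,\cdot\rangle$ on $A/\Ann K\cong AK$ is nonzero and kills $\cP_{n-1}$. So $\cP_{n-1}$ does not map onto $A/\Ann K$. The images of $\cP_0,\cP_1,\dots$ increase strictly until they fill this algebra. Therefore $\dim AK\ge n+1$.

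Let $p\in\Sigma$, with maximal ideal $\mathfrak m_p\subset\cO_p$. Since $K\in\mathfrak m_p$ and $Z_1,Z_2\in\mathfrak m_p^{m_p}$, we have
$$\dim A_p/(K)\ge\dim\cO_p/(K,\mathfrak m_p^{m_p})\ge m_p\ge|i_p|.$$
Thus $\dim A_pK\le\mu_p-|i_p|=\kappa_p$. If $p\notin\Sigma$, then $i_p\ge0$ and $\dim A_pK\le\mu_p=\kappa_p-i_p$. Summing over $p$ gives $\dim AK\le2b-\nu$. The last assertion follows from \eqref{cb}.
\end{proof}

\subsection{Construction of an admissible polynomial}

\begin{proof}[Proof of Theorem \ref{liou}]
By Proposition \ref{adm} it suffices to find an admissible $K\ne0$. By the theorems of Singer \cite{Si} and Christopher \cite{Ch}, there is a closed rational form
$$
\eta=\sum_j\alpha_j\frac{df_j}{f_j}+d\Big(\frac hf\Big),\qquad \eta(Z)=\dv Z,
$$
where $\alpha_j\in\C$, the $f_j$ are distinct irreducible invariant curves, $f$ is invariant or constant, and $h$ is a polynomial coprime to $f$. Write $K_j=K_{f_j}$. In Cases 1--3 below, $K$ is a combination of cofactors. It is nonzero by \eqref{top}, and only points of the second kind have to be examined.

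\smallskip
\textbf{Case 1.} $f$ is not constant. Take $K=K_f$. As $Z(h/f)$ is a polynomial, $Z(h)\equiv Kh\pmod f$. At a point $p$ of the second kind, $f$ is a unit times $x_1^{k_1}x_2^{k_2}$, and $K(p)=k_1\sigma_1+k_2\sigma_2$. Suppose that $K(p)\neq0$.

If $k_1>0$, the restriction of $h$ to $x_1=0$ has some finite order $a$, and the congruence gives $K(p)=a\sigma_2$. Likewise, if $k_2>0$, then $K(p)$ is a positive multiple of $\sigma_1$. If only one $k_i$ is positive, then also $K(p)=k_i\sigma_i$. In every case $K(p)$ is a positive multiple of both $\sigma_1$ and $\sigma_2$, which contradicts $\sigma_2/\sigma_1\le0$.

\smallskip
From now on $f$ is constant. Then $h$ is constant too, since otherwise $\deg Z(h)>n$. Hence $\dv Z=\sum\alpha_jK_j$ and $\sum\alpha_j\deg f_j=n+2$. At a point of the second kind, put $a_i=\alpha_j$ if $x_i=0$ is a branch of $f_j$, and $a_i=0$ if it is a branch of no $f_j$. Evaluating the divergence gives
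\begin{equation}\label{rel}
(a_1-1)\sigma_1+(a_2-1)\sigma_2=0.
\end{equation}

\textbf{Case 2.} Some $\alpha_j$, say $\alpha_1$, is not in $(-\infty,1]$. Let $J$ be the set of $j$ such that $(\alpha_j-1)/(\alpha_1-1)$ is a positive real number, and take $K=\sum_{j\in J}(\alpha_j-1)K_j$. Then $K(p)$ is a partial sum of \eqref{rel}. If the two terms of \eqref{rel} are nonzero, then $(a_1-1)/(a_2-1)>0$, so this partial sum contains both terms or neither. Hence $K(p)=0$.

\smallskip
In the remaining cases all $\alpha_j$ are real and at most $1$. Put $V=\prod f_j^{\alpha_j}$. The form $\omega/V$ is closed, and its determinations differ by constants of modulus $1$. In the coordinates \eqref{loc},
\begin{equation}\label{locform}
\frac\omega V=e\,x_1^{1-a_1}x_2^{1-a_2}\Big(u_1\frac{dx_2}{x_2}-u_2\frac{dx_1}{x_1}\Big),\qquad e(p)\ne0 .
\end{equation}
If $\sigma_2=0$, then $a_1=1$ by \eqref{rel}. The residue $-e\,x_2^{1-a_2}u_2$ along $x_1=0$ is then a nonzero constant, which forces $a_2\ge2$. This is excluded, so $\sigma_2/\sigma_1<0$ at every point of the second kind.

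\smallskip
\textbf{Case 3.} $\max\alpha_j=1$. If $\alpha_j=1$, the form $\omega/V$ has a simple pole along $f_j=0$. Off the critical points this curve is connected and the residue is locally constant, so the modulus of the residue is a constant $\rho_j>0$. Take $K=\sum_{\alpha_j=1}\rho_jK_j$. By \eqref{rel}, either both $a_i$ equal $1$ or neither does. In the latter case $K(p)=0$. In the former, \eqref{locform} gives $K(p)=|e(p)|\,(|\sigma_2|\sigma_1+|\sigma_1|\sigma_2)=0$.

\smallskip
\textbf{Case 4.} All $\alpha_j<1$. Since $\sum\alpha_j\deg f_j=n+2$, the form $\Theta=\sqrt{-1}\,\omega\wedge\bar\omega/|V|^2$ is defined almost everywhere on $\CP$. Near a regular point, in terms of a local first integral $z$, it equals $|z|^{-2\alpha}|e(z)|^2\sqrt{-1}\,dz\wedge d\bar z$ with $\alpha<1$ and $e$ a holomorphic unit. So $\Theta$ is a nonzero closed positive current off the critical points, and it extends across this finite set (see \cite[Chapter III]{De}).

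Hence there are a plurisubharmonic function $u$ on $\C^2$ and a constant $\delta>0$ with the following properties: $\sqrt{-1}\,\partial\bar\partial u=\Theta$, and at infinity $u-\delta\log|x|^2$ or $u-\delta\log|y|^2$ extends to a local potential of $\Theta$. Take $K=\partial u(Z)$. Near a regular point, a local potential is a function of $z$ plus a pluriharmonic function. Thus $K$ is holomorphic there, and it is entire by Hartogs' theorem. The same remark at infinity gives $K=\delta g+O(\|(x,y)\|^{n-1})$. So $K\in W\setminus\{0\}$.

At a point of the second kind, termwise integration of \eqref{locform} gives a primitive $H$ equal to $x_1^{1-a_1}x_2^{1-a_2}$ times a holomorphic function. Then $u-|H|^2$ is pluriharmonic and $Z(H)=0$. Hence $K=\partial(u-|H|^2)(Z)$ vanishes at $p$.

Finally let $p$ be of the first kind, and let $M(\rho)$ be the supremum of $u$ on the ball $B(p,\rho)$. It is convex in $\log\rho$, so $M(a\rho)-M(\rho)\le C\log a$ whenever $a\ge1$ and $a\rho\le1$. Let $\varphi_t$, $t\in\C$, be the flow of $Z$. The linear part is nilpotent, so there is $C'$ such that $\varphi_t$ maps $B(p,\rho)$ into $B(p,(2+C'|t|)\rho)$ for fixed $t$ and small $\rho$. Also $u\circ\varphi_t=u+2\operatorname{Re}\int_0^tK\circ\varphi_s\,ds$. Letting $\rho\to0$, we obtain
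$$2\operatorname{Re}(tK(p))\le C\log(2+C'|t|)\qquad\text{for all }t\in\C.$$
Therefore $K(p)=0$, and the proof is complete.
\end{proof}

\noindent{\bf Remark 3.1.} If $X$ is Hamiltonian and the highest homogeneous part of the Hamiltonian has no multiple factor, then the infinite critical points are nodes and $\nu=r$. In this case Theorem \ref{liou} is \eqref{ham}, and the examples in \cite{HLX} show that it is sharp for all $\nu\le n+1$ with $\nu\equiv n+1\pmod2$. In general $\nu$ cannot be replaced by $r$. Indeed, $X=(2+2x^2-y^2,\ xy)$ has the first integral $(y^2-x^2-1)/y^4$ and the two centers $(0,\pm\sqrt2)$, while $r=3$.

\section{Integrability of vector fields with many centers}

Let $\mathcal C$ be the set of elementary and nilpotent centers of $X$. An \emph{inverse integrating factor} of $X$ is a function $V\not\equiv0$ such that $(P\,dy-Q\,dx)/V$ is closed.

\begin{theorem}\label{integ}
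Let $X\in\cY_n^0$, and suppose that no nonzero polynomial of degree at most $n-2$ vanishes on $\mathcal C$. Then $X$ has a rational first integral, or a polynomial inverse integrating factor of degree at most $n+2$.
\end{theorem}

Assume in this section that $X$ has no rational first integral. By Darboux's theorem \cite{Jo}, $\cF$ then has only finitely many algebraic leaves. Put $\mathbb V=H^0(\CP,\Omega^1(n+2))$ and $\cN=\cO(n+2)$. Away from its zeros, any $\omega'\in\mathbb V$ identifies $\cN$ with the normal bundle of its foliation. So $dh(\xi)$ makes sense for a local first integral $h$ and a section $\xi$ of $\cN$.

The restriction of $\omega'\in\mathbb V$ to a line $\ell$ is a section of $\Omega^1_\ell(n+2)\cong\cO_\ell(n)$. We say that $\ell$ is \emph{good} for $\omega'$ if this section has exactly $n$ distinct zeros and $\omega'$ vanishes at none of them. These zeros are the \emph{tangency points}. At a tangency point $a$, the restriction to $\ell$ of a submersive local first integral has a nondegenerate critical point. It is therefore invariant under a unique nontrivial involution of the germ $(\ell,a)$. This involution does not depend on the first integral, and its Taylor coefficients are regular rational functions of $(a,\omega')$.

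We say that two forms \emph{agree along} $\ell$ if $\ell$ is good for both, with the same tangency points and the same involutions. If the tangency points are added as variables, this is a locally closed algebraic condition. In particular it makes sense over $\C[[t]]$.

A general line is good for $\omega$, because the inflection points of the leaves lie on a curve. Fix two such lines $\ell_1,\ell_2$ for which the leaf through $q=\ell_1\cap\ell_2$ is Zariski dense, and put $\Gamma=\ell_1\cup\ell_2$. Choose an affine chart containing $q$ and the tangency points. Let $\tau_v$ be the translation by $v\in\C^2$ in this chart. Let $t\mapsto q+v(t)$, with $v(0)=0$, be a local parametrization of the leaf through $q$.

\subsection{Sliding a line along a leaf}

\begin{proposition}\label{slide}
Under the hypothesis of Theorem \ref{integ} there is $\omega_t\in\mathbb V[[t]]$, with $\omega_0=\omega$, which agrees with $\omega$ along $\ell_1$ and with $\tau_{v(t)}^*\omega$ along $\ell_2$.
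\end{proposition}
\begin{proof}
\emph{Step 1: local models.} Cover $\CP$ by finitely many small balls $U_j$, so that each critical point lies in exactly one ball and that ball is disjoint from $\Gamma$. On $U_j$ write $\omega$ as a unit times $\phi_j^*\beta_j$, in the following way.
\begin{itemize}
\item If $U_j$ contains no critical point, $\phi_j:U_j\to\C$ is a submersive first integral and $\beta_j=dz$.
\item If $U_j$ contains a point of $\mathcal C$, then $\phi_j$ and $\beta_j$ are given by Lemma \ref{fold}.
\item Otherwise $\phi_j$ is the identity and $\beta_j=\omega$.
\end{itemize}
Let $\cI$ be the ideal sheaf generated on $U_j$ by the coefficients of $\beta_j$ composed with $\phi_j$. It coincides with $\cJ$ outside $\mathcal C$. At $p\in\mathcal C$ we have $\cI_p=(B_1,B_2)$ and $\cJ_p=(xB_1,B_2)$ for some germs $B_1,B_2$. These ideals are different, since otherwise $B_2$ would divide $B_1$ and the zero of $\omega$ would not be isolated.

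We claim that
\begin{equation}\label{van}
H^1(\CP,\cI(n))=0 .
\end{equation}
This group is the cokernel of $\cP_n\to A/\cI A$. By Lemma \ref{W}, its dual consists of those $R\in\cP_{n-2}$ that are orthogonal to the ideal $\cI A$, that is, which annihilate it. Since $\cI A_p\ne0$ for $p\in\mathcal C$, such an $R$ vanishes on $\mathcal C$. Hence $R=0$.

\smallskip
\emph{Step 2: formal deformations of the models.} Consider formal series $\Phi_j=\phi_j+t\phi_{j,1}+\cdots$ with coefficients holomorphic on $U_j$. A germ of first integral $h$ of $\cF$ at a regular point of $U_j$ can be written uniquely as $\bar h\circ\phi_j$, where $\bar h$ is a germ of first integral of $\beta_j$. Put $h^{j}=\bar h\circ\Phi_j$, a formal series in $t$. Then $(\psi\circ h)^{j}=\psi\circ h^{j}$ for every germ $\psi$ of one variable.

We shall choose the $\Phi_j$ so that, for all $h$,
\begin{itemize}
\item[(i)] $h^{j}=h$ on $\ell_1$, and $h^{j}=h\circ\tau_{v(t)}$ on $\ell_2$;
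\item[(ii)] $h^{j}=h^{k}$ on $U_j\cap U_k$.
\end{itemize}
On a ball meeting $\Gamma$, condition (i) prescribes the restriction of $\Phi_j$ to $\Gamma$. The two prescriptions coincide at $q$, because $q+v(t)$ stays on one leaf. So their coefficients are holomorphic functions on $\Gamma\cap U_j$, and they extend to $U_j$. Thus (i) can be satisfied, and (ii) holds modulo $t$.

Suppose that (i) holds and that (ii) holds modulo $t^m$. By the chain rule, the coefficient of $t^m$ in $h^{j}-h^{k}$ is $dh(\xi_{jk})$ for a section $\xi_{jk}$ of $\cN$ independent of $h$. These sections form a cocycle, and they vanish on $\Gamma$ by (i). On the overlaps $\cI=\cO$, so this is a cocycle of $\cI\otimes\cN(-\Gamma)\cong\cI(n)$. By \eqref{van}, $\xi_{jk}=\xi_j-\xi_k$ with $\xi_j$ a section of that sheaf on $U_j$.

Trivialize $\cN$ on $U_j$ by means of $\phi_j^*\beta_j$. By the definition of $\cI$, there is a holomorphic vector field $\zeta_j$ along $\phi_j$ with $\beta_j(\zeta_j)=\xi_j$. On the balls meeting $\Gamma$ it vanishes on $\Gamma$. Replacing $\Phi_j$ by $\Phi_j-t^m\zeta_j$ changes $h^{j}$ by $-t^mdh(\xi_j)$ modulo $t^{m+1}$. This preserves (i) and gives (ii) modulo $t^{m+1}$. By induction we obtain (i) and (ii) to all orders.

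\smallskip
\emph{Step 3: the global form.} Consider the forms $\Phi_j^*\beta_j$, with $t$ as a parameter. At a regular point each of them is a unit times $dh^{j}$, for $h$ submersive. By (ii) they are proportional on the overlaps, and the factors form a cocycle of units in $\cO[[t]]$. Divide this cocycle by its value at $t=0$ and take logarithms. Since $H^1(\CP,\cO)=0$, the result is a coboundary. Hence suitable unit multiples of the forms glue to an element $\omega_t\in\mathbb V[[t]]$ with $\omega_0=\omega$.

The $h^{j}$ are first integrals of $\omega_t$. The tangency points and the involutions on a line are determined by the restrictions of the first integrals to that line. So (i) gives the required agreement.
\end{proof}

\subsection{Moving a line across the leaves}

\begin{lemma}\label{across}
Let $v,w\in\C^2$, with $w$ transverse to $\cF$ at $q+v$. Let $\omega'_s$, $s\in(\C,0)$, be a holomorphic family in $\mathbb V$ which agrees with $\omega$ along $\ell_1$ and with $\tau_{v+sw}^*\omega$ along $\ell_2$. Then $\omega_0'/V$ is closed for some nonzero $V\in H^0(\CP,\cN)$.
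\end{lemma}
\begin{proof}
Let $T_s$ be the identity if $i=1$, and let $T_s=\tau_{v+sw}$ if $i=2$. Let $a\in\ell_i$, and let $h$ be a submersive germ of first integral of $\cF$ at $T_0(a)$. There is a unique first integral $h_s^{(i)}$ of $\omega'_s$ near $a$ with
$$h_s^{(i)}=h\circ T_s\quad\text{on }\ell_i .$$
It is submersive and depends holomorphically on $s$. This is clear if $a$ is not a tangency point. At a tangency point, the restrictions to $\ell_i$ of $h\circ T_s$ and of a submersive first integral of $\omega_s'$ are both local coordinates on the quotient by the common involution. Hence each is an invertible function of the other, and the assertion follows.

The construction commutes with replacing $h$ by $\psi\circ h$. Therefore the equation
$$\partial_sh_s^{(i)}\big|_{s=0}=dh_0^{(i)}(\xi_i)$$
defines a holomorphic section $\xi_i$ of $\cN$ near $\ell_i$, independent of $h$. It extends to $\CP$. Indeed, expand it in powers of the homogeneous coordinate vanishing on $\ell_i$. The $k$-th coefficient is a section of $\cO_{\ell_i}(n+2-k)$, so the expansion is finite.

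By construction $\xi_1$ vanishes on $\ell_1$, while $\xi_2(q)\ne0$ because $dh(w)\neq0$ at $q+v$. Thus $V=\xi_2-\xi_1$ is a nonzero global section of $\cN$.

Near $q$ we have $h_s^{(2)}=\psi_s\circ h_s^{(1)}$ for a holomorphic family of germs $\psi_s$. Differentiating at $s=0$ gives
$$dh_0^{(2)}(V)=(\partial_s\psi_s)\big|_{s=0}\circ h_0^{(1)},$$
which is a function of $h_0^{(2)}$. Hence $\omega_0'/V=dh_0^{(2)}/dh_0^{(2)}(V)$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integ}]
Let $\mathcal M$ be the algebraic variety of triples $(v,\omega',\mathbf a)$ such that $\omega'$ agrees with $\omega$ along $\ell_1$ and with $\tau_v^*\omega$ along $\ell_2$, and $\mathbf a$ lists the $2n$ tangency points. Proposition \ref{slide} gives a formal arc $(v(t),\omega_t,\mathbf a(t))$ in $\mathcal M$. Since $\C[[t]]$ is a domain, the arc lies in an irreducible component $\mathcal M_0$. This component contains $(0,\omega,\mathbf a(0))$.

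The leaf through $q$ is Zariski dense, so the projection $\mathcal M_0\to\C^2$, $(v,\omega',\mathbf a)\mapsto v$, is dominant. At a general point of $\mathcal M_0$ it is therefore a submersion, and the path $v+sw$ lifts holomorphically for any $w$. By Lemma \ref{across}, at such a point the equation $V\,d\omega'=dV\wedge\omega'$ has a nonzero solution $V\in H^0(\CP,\cN)$.

This equation is linear in $V$, so the existence of a nonzero solution is a Zariski closed condition on $\omega'$. It thus holds on all of $\mathcal M_0$, and in particular for $\omega'=\omega$. In the original plane, $V$ is a polynomial inverse integrating factor of $X$ of degree at most $n+2$.
\end{proof}

\section{Polynomial vector fields with the maximum number of centers}

\subsection{The maximum number of centers}

We now state the main result of the paper.

\begin{theorem}\label{main}
For every $n\ge3$ and every $X\in\cY_n$,
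$$c(X)\le\max\Big\{\Big[\frac{n^2+1}2\Big],\ \frac{n(n+1)}2-3\Big\}.$$
In particular, $C_n=[(n^2+1)/2]$ for $n\le7$. More precisely, if $X\in\cY_n^0$ has at least $n(n+1)/2-2$ centers, then $X$ has a rational first integral or a polynomial inverse integrating factor, and $c(X)\le[(n^2+1-\nu)/2]$.
\end{theorem}

Before the proof we bound the number of curves through the centers.

\begin{lemma}\label{dim}
Let $X\in\cY_n^0$, and let $E$ be the space of elements of $W_\R$ vanishing at all centers. If $b\le n$, then $\dim E\le b$.
\end{lemma}
\begin{proof}
Let $A^\circ$ be the space of real elements of $A$ vanishing at all centers. By \eqref{cb}, $\dim A^\circ=N+b$. It suffices to find a subspace $A^-\subset A^\circ$ of dimension $N$ with $A^-\cap W=0$.

Write the real part of $A$ as the orthogonal sum over the real critical points and the conjugate pairs. Its negative index is $N$. In each summand that does not belong to a degenerate center, take a maximal negative definite subspace. At an elementary center this subspace is $0$.

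At a degenerate center $p$ the form has type $(\frac{\mu_p+1}2,\frac{\mu_p-1}2)$. The socle of $A_p$ is an isotropic line, and its orthogonal complement is the maximal ideal. Here take the sum of the socle and a negative definite subspace of the maximal ideal of dimension $\frac{\mu_p-3}2$.

The sum $A^-$ of all these subspaces lies in $A^\circ$ and has dimension $N$. The form is negative semidefinite on it. By Lemma \ref{W}, any $K\in A^-\cap W$ is isotropic, and so it lies in the sum of the socles at the degenerate centers. Thus $\langle K,R\rangle=\sum c_pR(p)$, summed over these centers, for some constants $c_p$. Each degenerate center has $\kappa_p\ge2$, so there are at most $b\le n$ of them. Hence they impose independent conditions on $\cP_{n-1}$. As $K\perp\cP_{n-1}$, all $c_p$ vanish and $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{except} we may assume that $X\in\cY_n^0$. Suppose that $c(X)\ge N-2$, that is, $b\le3$. By Lemma \ref{fold} every center belongs to $\mathcal C$.

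The divergence vanishes at every center, by Bendixson's criterion. So $\dv Z\in E$, and $\dv Z\notin\cP_{n-1}$ by \eqref{top}. Suppose that a nonzero $G\in\cP_{n-2}$ vanishes on $\mathcal C$; we may take $G$ real. Then $G$, $xG$, $yG$ and $\dv Z$ are four independent elements of $E$, which contradicts Lemma \ref{dim}.

Hence Theorem \ref{integ} applies. Both of its alternatives give a Liouvillian first integral, so Theorem \ref{liou} yields $c(X)\le[(n^2+1-\nu)/2]$. This proves the upper bound. Finally, $N-3\le[(n^2+1)/2]$ for $n\le7$, and the lower bound for $C_n$ is given by \eqref{old}.
\end{proof}

Invariant straight lines give a further reduction.

\begin{corollary}\label{lines}
If $X\in\cY_n$ has $k$ real invariant straight lines, then
$$c(X)\le\max\Big\{\Big[\frac{n^2+1}2\Big],\ \frac{n(n+1)}2-1-k\Big\}.$$
In particular, $c(X)\le[(n^2+1)/2]$ if $k\ge[n/2]-1$.
\end{corollary}
\begin{proof}
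Suppose that $c(X)>[(n^2+1)/2]$. Then $X\in\cY_n^0$, $b\le n/2$, and $X$ has no Liouvillian first integral. Together with the line at infinity there are $k+1$ real invariant lines. They contain no center, so their cofactors lie in $E$. A linear relation among these cofactors and $\dv Z$ would give a Darboux first integral or integrating factor. Hence $k+2\le\dim E\le b$, and \eqref{cb} concludes the proof.
\end{proof}

\noindent{\bf Remark 5.1.} The first case left open is $32\le C_8\le33$. In any degree, a vector field with more than $[(n^2+1)/2]$ centers would have no Liouvillian first integral, and its elementary and nilpotent centers would lie on a curve of degree at most $n-2$. We have not been able to exclude this when $n\ge8$.

\subsection{Dynamics of cubic, quartic and quintic systems with the maximum number of centers}

\begin{theorem}\label{nolc}
Let $n\in\{3,4,5\}$, and suppose that $X\in\cY_n$ has $C_n$ centers. Then $X$ has a rational first integral or a polynomial inverse integrating factor, and it has no limit cycles.
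\end{theorem}

We need the following fact \cite[Lemma 34]{BGI}. If a finite subscheme of $\CP$ of length at most $2k+1$ fails to impose independent conditions on curves of degree $k$, then it meets some line in length at least $k+2$.

\begin{lemma}\label{line}
Let $X\in\cY_n^0$ with $n\ge3$ and $2b\le n+2$, and let $K\neq0$ be admissible. Then $K$ is a multiple of the cofactor of an invariant line $L$, and $\sum_{p\in L}\kappa_p\ge n+1$.
\end{lemma}
\begin{proof}
By Proposition \ref{adm} and its proof, the scheme defined by $\Ann K$ has length at most $n+2\le2n-1$, and it fails to impose independent conditions on $\cP_{n-1}$. So it meets a line $L=\{l=0\}$ in length at least $n+1$. The restriction of $Z(l)$ to $L$ has degree at most $n$ and vanishes on this intersection. Thus $L$ is invariant.

Moreover $\dim A\,lK\le1$ and $\langle lK,1\rangle=0$, so $lK=0$ in $A$ by nondegeneracy. The cofactor $K_l$ also satisfies $lK_l=0$. The space $W\cap\Ann l$ is dual to the cokernel of $\cP_{n-1}\to A/(l)$. It has dimension at most $1$, because $A/(l)$ is the ring of a subscheme of $L$ of length at most $n+1$. Hence $K$ is a multiple of $K_l$. Finally $A_pK=0$ for $p\notin L$, and the last assertion follows from Proposition \ref{adm}.
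\end{proof}

\begin{proof}[Proof of Theorem \ref{nolc}]
By Lemma \ref{except}, $X\in\cY_n^0$. In the three degrees considered, $C_n\ge N-2$ and $2b\le n+2$. So the first assertion follows from Theorem \ref{main}.

Suppose that $\gamma$ is a limit cycle, and let $D$ be the closed disc that it bounds. There is no nonconstant analytic first integral near $\gamma$, and hence no rational first integral. So $\omega/V$ is closed for some section $V$ of $\cO(n+2)$, which we may take real.

By Section 3 there is a nonzero admissible $K$. Passing to its real or imaginary part, we may take it real. If $V=\prod f_j^{\alpha_j}$ has multiple factors, we take for $K$ the cofactor of $V'=\prod f_j^{\alpha_j-1}$, as in Case 2 of the proof of Theorem \ref{liou}. Let $L=\{l=0\}$ be the line given by Lemma \ref{line}. The quotients $l/\bar l$ and $V'/l^{\deg V'}$ are rational first integrals, hence constants. So $L$ is real, and $V$ is reduced outside $L$.

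The invariant line $L$ does not meet $\gamma$, so it does not meet $D$. The sum of the $\kappa_p$ over $p\notin L$ is at most $1$, and $\kappa_p$ is even at real points. Thus $\kappa_p=0$ on $D$. This means that every critical point in $D$ is a hyperbolic saddle or an elementary center.

On the affine plane $\CP\setminus L$ the closed real form $\omega/V$ has simple poles. Hence
$$\frac\omega V=\sum_j\lambda_j\frac{df_j}{f_j}+dh,$$
where $h$ is a polynomial and $\lambda_j\ne0$. Real curves have real residues, and conjugate curves have conjugate residues.

Let $f_j,\bar f_j$ be a pair of distinct conjugate curves. If $f_j$ has no zero in $D$, the contribution of the pair is exact on $D$. If $f_j(p)=0$ with $p\in D$, then $p$ is a critical point with two nonreal invariant branches, so it is an elementary center. Contracting the formula above with the vector field and evaluating at $p$ gives $\lambda_j=\bar\lambda_j$. The contribution of the pair is then $\lambda_j\,d\log|f_j|^2$, which is exact near $\gamma$.

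A real curve $f_j=0$ either contains $\gamma$ or is disjoint from it, and at most one of them, say $f_1=0$, contains $\gamma$. Therefore, near $\gamma$, the form $\omega/V$ equals $d\psi$ or $\lambda_1df_1/f_1+d\psi$ for a real analytic function $\psi$. Then $\psi$ or $f_1e^{\psi/\lambda_1}$ is a nonconstant analytic first integral near $\gamma$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGI} A. Bernardi, A. Gimigliano and M. Id\`a, Computing symmetric rank for symmetric tensors, J. Symbolic Comput. 46 (2011), 34--53.

\bibitem{BM} M. Berthier and R. Moussu, R\'eversibilit\'e et classification des centres nilpotents, Ann. Inst. Fourier 44 (1994), 465--494.

\bibitem{Br} M. Brunella, Birational Geometry of Foliations, IMPA Monographs 1, Springer, 2015.

\bibitem{CLN} D. Cerveau and A. Lins Neto, Irreducible components of the space of holomorphic foliations of degree two in $\mathbb{CP}(n)$, $n\ge3$, Ann. of Math. 143 (1996), 577--612.

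\bibitem{Ch} C. Christopher, Liouvillian first integrals of second order polynomial differential equations, Electron. J. Differential Equations 1999, no. 49.

\bibitem{CGM} A. Cima, A. Gasull and F. Ma\~nosas, On polynomial Hamiltonian planar vector fields, J. Differential Equations 106 (1993), 367--383.

\bibitem{CGM2} A. Cima, A. Gasull and F. Ma\~nosas, Some applications of the Euler--Jacobi formula to differential equations, Proc. Amer. Math. Soc. 118 (1993), 151--163.

\bibitem{De} J.-P. Demailly, Complex Analytic and Differential Geometry, online book, Institut Fourier.

\bibitem{Du} H. Dulac, D\'etermination et int\'egration d'une certaine classe d'\'equations diff\'erentielles ayant pour point singulier un centre, Bull. Sci. Math. 32 (1908), 230--252.

\bibitem{EL} D. Eisenbud and H. Levine, An algebraic formula for the degree of a $C^\infty$ map germ, Ann. of Math. 106 (1977), 19--44.

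\bibitem{Gas} A. Gasull, Some open problems in low dimensional dynamical systems, SeMA J. 78 (2021), 233--269.

\bibitem{GH} P. Griffiths and J. Harris, Residues and zero-cycles on algebraic varieties, Ann. of Math. 108 (1978), 461--505.

\bibitem{HLX} H. He, C. Liu and D. Xiao, Centers and invariant straight lines of planar real polynomial vector fields and its configurations, arXiv:2303.14403.

\bibitem{HX} H. He and D. Xiao, The maximum number of centers for planar polynomial Kolmogorov differential systems, preprint.

\bibitem{Jo} J.-P. Jouanolou, \'Equations de Pfaff alg\'ebriques, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{Kh} A. G. Khovanskii, Index of a polynomial vector field, Funct. Anal. Appl. 13 (1979), 38--45.

\bibitem{LPT} F. Loray, J. V. Pereira and F. Touzet, Deformation of rational curves along foliations, arXiv:1712.08330.

\bibitem{Si} M. F. Singer, Liouvillian first integrals of differential equations, Trans. Amer. Math. Soc. 333 (1992), 673--688.

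\bibitem{Su} T. Suwa, A theorem of versality for unfoldings of complex analytic foliation singularities, Invent. Math. 65 (1981), 29--48.

\end{thebibliography}

\end{document}
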